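\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\theoremstyle{remark}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Conjugacy classes of roots of Dehn twists]{Conjugacy classes of roots of Dehn twists on nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlak and Stukow classified, up to conjugacy, the roots of the Dehn twist about a nonseparating circle in a closed nonorientable surface. We give a short elementary proof of their theorem. One argument covers circles with orientable and with nonorientable complement, and it quotes neither the Nielsen--Kerckhoff theorem nor the theory of orbifolds. The periodic map attached to a root comes from a relative neighbourhood graph on the cusps, and it is classified by an exact sequence in cohomology.
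\end{abstract}

\maketitle

\section{Introduction}

Denote by $N_g$ the closed nonorientable surface of genus $g$. For a closed or punctured surface $S$, the \emph{mapping class group} $\M(S)$ is the group of isotopy classes of all homeomorphisms of $S$. These may permute the punctures and may reverse the orientation. A \emph{root of degree $n$} of a Dehn twist $t_c$ is a mapping class $h$ with $h^n=t_c$.

The first nontrivial roots of twists about nonseparating circles were found by Margalit and Schleimer \cite{MS}. On orientable surfaces such roots were classified by McCullough and Rajeevsarathy \cite{MR}, in terms of tuples of residues called \emph{data sets}; see also Monden \cite{Mo}. Parlak and Stukow \cite[Theorem 3.1]{PS} obtained the classification on nonorientable surfaces. Their proof modifies that of \cite{MR}, to which it refers for several steps. It applies Kerckhoff's solution of the Nielsen realization problem \cite{Ke} to get a periodic map, and then brings a representation of the fundamental group of the quotient orbifold to a normal form by successive changes of generators. The argument splits in two, according to whether the complement of $c$ is orientable. We keep the passage from a root to a periodic map and its quotient, but we replace both tools by direct arguments which serve the two cases at once.

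In Section \ref{sec:pre} we list the standard facts that we use, and we show that a cyclic branched covering of odd degree with a totally ramified point is determined by its local monodromies (Proposition \ref{prop:cover}). This takes the place of the presentations and the normal forms. The idea of dragging the totally ramified point around a circle is taken from \cite{MR}. The general classifications of periodic maps by Nielsen \cite{Ni} and Yokoyama \cite{Yo} are not used.

In Section \ref{sec:per} we prove that a periodic mapping class of a punctured surface contains an isometry (Proposition \ref{prop:real}). The proof also shows that the isometry is unique up to conjugation, which is what makes the data set of a root well defined. Both statements are classical. An elementary proof of existence was given by Hensel, Osajda and Przytycki \cite{HOP}, who found an invariant filling system of arcs by means of dismantlability of the arc graph. We also use such a system, but we write it down in one step. We sum a length function over the group, as Kerckhoff does, and take Toussaint's relative neighbourhood graph \cite{To} of the sum. We do not know of an earlier use of this graph for this purpose.

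In Section \ref{sec:data} we recall the definition of a data set and deduce the theorem of Parlak and Stukow (Theorem \ref{tw:main}).

\section{Preliminaries}\label{sec:pre}

Throughout the paper $n>1$ is an odd integer, $N=N_{g+2}$ with $g\geq1$, and $c$ is a nonseparating two-sided circle in $N$. The surface $\Sigma=N\setminus c$ has two punctures, and $\chi(\Sigma)=-g<0$. All hyperbolic structures are complete and of finite area.

A \emph{marked surface} is a closed connected surface with a finite sequence of distinct points, each carrying a local orientation. If the surface is orientable, we require that these local orientations come from a single global one. We use the following standard facts.

\begin{itemize}
\item[(F1)] If two marked surfaces agree in orientability, in Euler characteristic and in the number of points, then some homeomorphism between them matches the points, in order, and their local orientations. This is the classification of surfaces.
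\item[(F2)] A hyperbolic structure on $\Sigma$ compactifies the universal cover $\widetilde\Sigma$ by a circle at infinity, which does not depend on the structure. Lifts of homeomorphisms extend to this circle, and two homeomorphisms are isotopic if and only if they have lifts which agree on it. See \cite[Section 8.2]{FM} and \cite[Sections 3 and 4]{CC}.
\item[(F3)] The twist $t_c$ has infinite order. Its centralizer $Z$ in $\M(N)$ consists of the classes of homeomorphisms which preserve $c$ and the orientation of its neighbourhood. See \cite[Corollary 4.5 and Proposition 4.6]{St}.
\item[(F4)] Restricting these homeomorphisms to $\Sigma$ defines a homomorphism $Z\to\M(\Sigma)$ with kernel $\gen{t_c}$. See \cite[Section 3.6]{FM} and, for nonorientable surfaces, \cite[Section 4]{Sz}.
\end{itemize}

Choose a neighbourhood $U=\mathbb{R}/\zz\times[-1,1]$ of $c=\mathbb{R}/\zz\times\{0\}$, with coordinates in which
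\[t_c(\theta,s)=\left(\theta+\tfrac{1+s}{2},\,s\right).\]
Let $F=\Sigma\cup\{P,Q\}$ be the closed surface in which $P$ fills the puncture on the side $s>0$, and $Q$ fills the other one. Near each of these points $(\theta,|s|)$ are polar coordinates, and we let the direction of increasing $\theta$ define the local orientation. This makes $(F,P,Q)$ a marked surface. Indeed, an orientation of $F$ which agreed with exactly one of the two local orientations would extend across $c$ to an orientation of $N$.

Call a homeomorphism of $F$ \emph{direct} if it fixes $P$ and $Q$ and preserves their local orientations. Call it a \emph{flip} if it interchanges $P$ and $Q$ and reverses their local orientations. Flips exist by (F1). Let $G\subset\M(\Sigma)$ be the group of classes of direct maps and flips. An element of $Z$ either preserves both the direction and the sides of $c$, or reverses both, so it restricts to an element of $G$. Conversely, every element of $G$ has a representative equal to $(\theta,s)\mapsto\pm(\theta,s)$ on $U\setminus c$, and this extends over $c$. We therefore have a central extension
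\begin{equation}\label{eq:ext}
1\longrightarrow\gen{t_c}\longrightarrow Z\longrightarrow G\longrightarrow1.
\end{equation}

Now let $X$ be any marked surface, with set of points $Y=\{y_1,\ldots,y_r\}$. The \emph{residues} of a class
\[\varrho\in H^1(X\setminus Y;\zz_n)=\operatorname{Hom}(H_1(X\setminus Y),\zz_n)\]
are its values on small positively oriented loops around $y_1,\ldots,y_r$.

\begin{prop}\label{prop:cover}
Let $v_1,\ldots,v_r\in\zz_n$, where $v_1$ is a unit.
\begin{enumerate}
\item A class with residues $v_1,\ldots,v_r$ exists if and only if $X$ is nonorientable or $v_1+\cdots+v_r=0$.
\item If $\varrho$ and $\varrho'$ are two such classes, then $\varrho'=f^*\varrho$ for some homeomorphism $f$ of $X$ which is the identity near $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By excision $H^2(X,X\setminus Y;\zz_n)=\zz_n^r$, so the sequence of the pair reads
\[H^1(X;\zz_n)\longrightarrow H^1(X\setminus Y;\zz_n)\xrightarrow{\ \text{residues}\ }\zz_n^r\longrightarrow H^2(X;\zz_n).\]
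If $X$ is orientable, the last map is the sum of the coordinates. Otherwise the last group is $\zz_n/2\zz_n=0$. This proves (1), and it shows that in (2) the difference $\varrho'-\varrho$ comes from $H^1(X;\zz_n)$.

The torsion subgroup of $H_1(X)$ has order at most $2$ and $n$ is odd. Hence every class in $H^1(X;\zz_n)$ is the reduction of an integral class, which is induced by a smooth map $X\to S^1$. Taking the preimage of a regular value, we write $\varrho'-\varrho$ as a sum of classes $\gen{\gamma,\cdot}$, each counting signed intersections with a transversely oriented circle $\gamma$. Adding such a class does not change the residues, so it is enough to treat the case $\varrho'=\varrho+\gen{\gamma,\cdot}$.

Take an annulus whose core is isotopic to $\gamma$ in $X$, which has $y_1$ in its interior and contains no other point of $Y$. Let $\gamma'$ and $\gamma''$ be its boundary circles, oriented in parallel. Then $\gamma'-\gamma''$ is homologous in $X\setminus Y$ to a small loop around $y_1$. The product $f$ of opposite twists about $\gamma'$ and $\gamma''$ acts on $H_1(X\setminus Y)$ by
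\[\xi\longmapsto\xi\pm\gen{\gamma,\xi}(\gamma'-\gamma'').\]
Thus $(f^j)^*\varrho=\varrho\pm jv_1\gen{\gamma,\cdot}$. As $v_1$ is a unit, this equals $\varrho'$ for some $j$.
\end{proof}

\section{Periodic mapping classes}\label{sec:per}

Let $u\in\M(\Sigma)$ satisfy $u^n=1$. Regard the deck group $\pi$ of $\widetilde\Sigma$ as a group of homeomorphisms of the circle at infinity, and let $V$ be the dense set of its parabolic fixed points. By (F2), a lift of $u$ gives a homeomorphism $\varphi$ of the circle which preserves $V$, normalizes $\pi$, and satisfies $\varphi^n\in\pi$. Let $\Gamma=\gen{\pi,\varphi}$.

\begin{lem}\label{lem:graph}
There is a $\Gamma$-invariant graph with vertex set $V$ whose edges, drawn as geodesics of any hyperbolic structure on $\Sigma$, are disjoint and cut $\widetilde\Sigma$ into ideal polygons with finitely many sides.
\end{lem}

\begin{proof}
Fix a hyperbolic structure and disjoint closed cusp neighbourhoods. These lift to disjoint horoballs, one at each point of $V$. For distinct $x,y\in V$ let $\ell(x,y)>0$ be the distance between their horoballs, and put
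\[d(x,y)=\sum_{i=0}^{n-1}\ell(\varphi^ix,\varphi^iy).\]
The function $d$ is $\Gamma$-invariant. It takes only finitely many values below any given bound, because $d\geq\ell$ and only finitely many $\pi$-orbits of pairs have $\ell$ below that bound. Moreover, if the geodesics $xy$ and $zw$ cross, then
\begin{equation}\label{eq:cross}
d(x,y)+d(z,w)>d(x,z)+d(y,w).
\end{equation}
Since $\varphi$ preserves crossing, it is enough to check this for $\ell$, where it is a weak form of Penner's Ptolemy relation \cite{Pe}. Use an upper half-plane model in which $x<z<y<w$. There
\[\ell(x,y)=2\log|x-y|-\log\delta_x-\log\delta_y,\]
with $\delta_x$ the Euclidean diameter of the horoball at $x$. The diameters cancel from the inequality, and $|x-y|\,|z-w|>|x-z|\,|y-w|$ is clear.

Define the graph by the following rule:
\begin{quote}
$x$ and $y$ are joined by an edge unless some third point $z\in V$ satisfies both $d(x,z)<d(x,y)$ and $d(y,z)<d(x,y)$.
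\end{quote}
This graph is $\Gamma$-invariant. By induction on the value of $d(x,y)$, any two vertices $x,y$ are joined by a path, so the graph is connected.

Suppose that two edges $xy$ and $zw$ cross, with $d(x,y)\geq d(z,w)$. As $xy$ is an edge, we may name its ends so that $d(x,z)\geq d(x,y)$. Then \eqref{eq:cross} gives
\[d(y,w)<d(z,w)\leq d(x,y).\]
As $zw$ is an edge, it follows that $d(y,z)\geq d(z,w)$. Now \eqref{eq:cross}, with $z$ and $w$ interchanged, gives $d(x,w)<d(x,y)$. So the point $w$ prevents $xy$ from being an edge, a contradiction.

Consequently, in any hyperbolic structure the edges project to disjoint simple geodesic arcs running from cusp to cusp. Such arcs are finite in number and form part of an ideal triangulation of $\Sigma$. It remains to see that the regions between them are simply connected. If one is not, then some $\gamma\neq1$ in $\pi$ preserves a component of the complement of the edges in $\widetilde\Sigma$. This component is convex. If $\gamma$ is parabolic, the component contains a horoball, whose centre is an isolated vertex. Otherwise its closure contains the axis of $\gamma$, which separates $V$ and crosses no edge. In both cases the graph would be disconnected.
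\end{proof}

We call a homeomorphism of $\Sigma$ an \emph{isometry} if it preserves some hyperbolic structure.

\begin{prop}\label{prop:real}
The class $u$ contains an isometry $\tau$, and $\tau^n=\mathrm{id}$. Any two isometries in $u$ are conjugate by a homeomorphism isotopic to the identity.
\end{prop}

\begin{proof}
The polygons of Lemma \ref{lem:graph} correspond to the chordless cycles of the graph, so $\Gamma$ permutes them. The group $\pi$ acts freely on the edges and on the polygons, since it is torsion-free and none of its nontrivial elements fixes two points of $V$.

Give $\Sigma$ a new metric by making each polygon a regular ideal polygon, and gluing the sides so that their midpoints (the points nearest to the centres) match. The midpoints of two adjacent sides lie on a horocycle about their common vertex. Hence the horocycles around the punctures close up, and the metric is complete.

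A bijection between the vertices of two regular ideal polygons which preserves adjacency is induced by a unique isometric map. So each element of $\Gamma$ defines isometric maps between the polygons. They preserve midpoints, and therefore agree along common sides. This gives an isometric action of $\Gamma$ on $\widetilde\Sigma$ which extends that of $\pi$. Thus $\varphi$ descends to an isometry $\tau$ with $\tau^n=\mathrm{id}$, and $\tau\in u$ by (F2).

Now let $\tau_1,\tau_2\in u$ preserve two hyperbolic structures. By (F2), the lifts of their powers give two isometric actions of $\Gamma$ on $\widetilde\Sigma$. Each action preserves the tiling of Lemma \ref{lem:graph} drawn in its own structure. The stabilizers of edges and polygons are finite, because $\pi$ has finite index in $\Gamma$. So in each tiling we can choose, $\Gamma$-equivariantly, a point on every edge and a point inside every polygon.

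Map each edge of the first tiling isometrically onto the corresponding edge of the second, matching the ends and the chosen points. Extend over each polygon by coning, in the Klein models centred at the chosen points. The resulting homeomorphism of $\widetilde\Sigma$ is $\Gamma$-equivariant and induces the identity on $V$. It descends to a homeomorphism of $\Sigma$ which conjugates $\tau_1$ to $\tau_2$ and which, by (F2), is isotopic to the identity.
\end{proof}

\section{Data sets and conjugacy classes of roots}\label{sec:data}

We recall the definitions of \cite[Section 3]{PS}. A \emph{data set of degree $n$} is a tuple
\[(n,g_0,(a,b);(c_1,n_1),\ldots,(c_m,n_m))\]
in which $g_0,m\geq0$, the entries $a$ and $b$ are units modulo $n$, each $n_i>1$ is a divisor of $n$, and $c_i$ is a unit modulo $n_i$. It has
\begin{itemize}
\item \emph{type A} if $g_0\geq1$ and $ab=b\pm a$ in $\zz_n$;
\item \emph{type B} if $ab=b-a$ and $a+b+\sum_i\frac{n}{n_i}c_i=0$ in $\zz_n$.
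\end{itemize}
Its \emph{genus} is
\[\varepsilon g_0n+\sum_{i=1}^m\left(n-\frac{n}{n_i}\right),\]
where $\varepsilon=1$ for type A and $\varepsilon=2$ for type B. Consider the moves
\begin{itemize}
\item[(E1)] permute the pairs $(c_i,n_i)$;
\item[(E2)] replace $(a,b,c_1,\ldots,c_m)$ by $(-b,-a,-c_1,\ldots,-c_m)$;
\item[(E3)] replace one $c_i$ by $-c_i$.
\end{itemize}
For type B, \emph{equivalence} is generated by (E1) and (E2). For type A it is generated by (E1), (E3), the move $b\mapsto-b$, the move $(a,b)\mapsto(b,a)$ when $ab=b+a$, and the move $(a,b)\mapsto(-b,-a)$ when $ab=b-a$.

The two types can be put in a common form. Since $2a\neq0$, a data set of type A satisfies exactly one of the equations $ab=b\pm a$. Changing the sign of $b$ interchanges these equations, and it turns the move $(a,b)\mapsto(b,a)$ into the move $(a,b)\mapsto(-b,-a)$. We therefore obtain the same equivalence classes if we require
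\begin{equation}\label{eq:ab}
ab=b-a
\end{equation}
for both types, and use the moves (E1), (E2) and, for type A only, (E3). We do so from now on.

\begin{tw}[Parlak--Stukow]\label{tw:main}
Let $g\geq1$, let $n>1$ be odd, and let $t_c$ be the Dehn twist, in either direction, about a nonseparating two-sided circle $c$ in $N_{g+2}$. There is a bijection between the conjugacy classes in $\M(N_{g+2})$ of roots of $t_c$ of degree $n$ and the equivalence classes of data sets of degree $n$ and genus $g$. The data sets are of type A when $N_{g+2}\setminus c$ is nonorientable, and of type B when it is orientable.
\end{tw}

\begin{proof}
\emph{Step 1: from roots to isometries.} Every root of $t_c$ lies in $Z$, and so does every mapping class which conjugates one root of degree $n$ to another. Hence we may work in the extension \eqref{eq:ext}, where a root of degree $n$ maps to an element $u\in G$ with $u^n=1$.

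Take any such $u$, and let $\tau\in u$ be an isometry given by Proposition \ref{prop:real}. As $n$ is odd, $\tau$ is direct. So it rotates the cusps at $P$ and $Q$ through angles $2\pi k/n$ and $2\pi l/n$, for some integers $k$ and $l$. After conjugating by a homeomorphism isotopic to the identity, we may assume that on $U\setminus c$ the map $\tau$ adds $k/n$ to $\theta$ where $s>0$, and adds $l/n$ where $s<0$. Define $h$ to be $\tau$ outside $U$, and on $U$ put
\[h(\theta,s)=\left(\theta+\frac ln+\frac{k-l}{n}\cdot\frac{1+s}{2},\ s\right).\]
Then $h$ is a lift of $u$ to $Z$, and $h^n=t_c^{k-l}$. The lifts of $u$ are the elements $ht_c^j$, and their $n$-th powers are $t_c^{k-l+jn}$. Since $t_c$ has infinite order, $u$ lifts to a root of degree $n$ if and only if
\begin{equation}\label{eq:kl}
k-l=1\quad\text{in }\zz_n,
\end{equation}
and then this root is unique.

Call a direct isometry $\tau$ with $\tau^n=\mathrm{id}$ \emph{admissible} if it satisfies \eqref{eq:kl}. The map $Z\to G$ is onto and a root is determined by its image, so two roots are conjugate if and only if their images are conjugate in $G$. By the second part of Proposition \ref{prop:real}, this happens if and only if the isometries in these images are conjugate by a direct map or a flip. It remains to classify admissible isometries up to such conjugation.

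\smallskip
\emph{Step 2: the data set of an admissible isometry.} If $jk=0$ or $jl=0$ in $\zz_n$, then $\tau^j$ is the identity on a cusp, hence everywhere, and so $j=jk-jl=0$ in $\zz_n$. Thus $k$ and $l$ are units, and $\tau$ has order $n$.

The stabilizers of points have odd order, so they consist of rotations. Therefore $X=F/\gen{\tau}$ is a closed surface, and $F\to X$ is a cyclic branched covering. A map of odd order cannot reverse an orientation, so $X$ is orientable exactly when $F$ is. Let $g_0$ be the genus of $X$. Mark $X$ by the set $Y$ of branch points $p,q,p_1,\ldots,p_m$, where $p$ and $q$ are the images of $P$ and $Q$ and inherit their local orientations.

Let $\varrho\in H^1(X\setminus Y;\zz_n)$ be the monodromy: the lift of a loop $\xi$ which starts at $x$ ends at $\tau^{\varrho(\xi)}(x)$. Its residues at $p$ and $q$ are $a=k^{-1}$ and $b=l^{-1}$, so \eqref{eq:kl} is equivalent to \eqref{eq:ab}. Its residue at $p_i$ has some order $n_i>1$, and so equals $\frac{n}{n_i}c_i$ for a unique unit $c_i$ modulo $n_i$. If $X$ is orientable, the residues add up to zero by Proposition \ref{prop:cover}(1). Finally, $p_i$ has $n/n_i$ preimages and $2-\chi(X)=\varepsilon g_0$, whence
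\begin{equation}\label{eq:genus}
g=-\chi(\Sigma)=\varepsilon g_0n+\sum_{i=1}^m\left(n-\frac n{n_i}\right).
\end{equation}
We have obtained a data set of the required degree, genus and type.

The only choices were the order of the points $p_i$ and, for nonorientable $X$, their local orientations. Changing them produces exactly the moves (E1) and (E3). Up to these choices, conjugating $\tau$ by a direct map leaves the data set unchanged. Conjugating by a flip interchanges $p$ and $q$ and reverses the local orientations, which is the move (E2). Hence conjugate roots have equivalent data sets.

\smallskip
\emph{Step 3: injectivity.} Let $\tau$ and $\tau'$ be admissible isometries with equivalent data sets. After conjugating by a flip and changing the choices if necessary, we may assume that the data sets are equal. By (F1) and Proposition \ref{prop:cover}(2), some homeomorphism of marked surfaces $X\to X'$ pulls $\varrho'$ back to $\varrho$. It lifts to a direct homeomorphism of $F$ which conjugates $\tau$ to $\tau'$.

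\smallskip
\emph{Step 4: surjectivity.} Given a data set of genus $g$, take a marked surface $X$ of genus $g_0$ with $m+2$ points, orientable exactly when $F$ is. By Proposition \ref{prop:cover}(1) there is a class $\varrho$ with residues $a,b,\frac n{n_1}c_1,\ldots,\frac n{n_m}c_m$. It is the monodromy of a cyclic branched covering $F'\to X$ of degree $n$, with deck transformation $\tau$ corresponding to $1\in\zz_n$.

Since $a$ and $b$ are units, $F'$ is connected and each of the first two marked points has a single preimage. We mark $F'$ by these two preimages, with the lifted local orientations. As in Step 2, $F'$ is orientable exactly when $X$ is, and the count \eqref{eq:genus} gives $\chi(F')=2-g$. By (F1) we may identify $F'$ with $(F,P,Q)$.

Lift a conformal structure from $X$ to $F$. The hyperbolic metric which uniformizes it on $\Sigma$ is $\tau$-invariant, so $\tau$ is an isometry. It is admissible by \eqref{eq:ab}, and its data set is the given one.
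\end{proof}

\begin{uw}
We did not need the fact that $t_c$ has no roots of even degree, which is proved in \cite[Proposition 2.1]{PS} by a matrix computation modelled on \cite{Mo}. That computation also has a short form valid for both types. Suppose that $h^2=t_c$, and choose $\xi\in H_1(N;\zz_2)$ with $\gen{\xi,c}=1$. Then $h^2\xi=\xi+c$ and $hc=c$, so
\[\gen{\xi,h\xi}=\gen{h\xi,h^2\xi}=\gen{h\xi,\xi}+\gen{h\xi,hc}=\gen{\xi,h\xi}+1,\]
which is impossible. Thus Theorem \ref{tw:main} describes all nontrivial roots of $t_c$.
\end{uw}

\end{document}
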